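\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\Kss}{\operatorname{Kss}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
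\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}

\title{On the linear inequalities defining the K-semistable domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification}: 14J45.\newline\indent
\emph{Keywords}: Log Fano pair, K-semistable domain, Futaki invariant, wall crossing.}

\begin{document}

\begin{abstract}
We give a short proof of Zhou's theorem that the K-semistable domains of Fano varieties with several anticanonical boundary divisors and fixed numerical invariants form a finite set of rational polytopes. We show that each domain is defined by linear inequalities with bounded integer coefficients, which gives the shape, the rationality and the finiteness at once. The bound is independent of the number of boundary divisors.
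\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$, and Fano varieties are assumed to be klt.

K-moduli spaces of log Fano pairs vary with the coefficients of the boundary. For one boundary divisor proportional to $-K_X$, they change only at finitely many rational values \cite{ADL24, Zho23a}. With several divisors, the problem is to describe the set of coefficient vectors for which a given pair is K-semistable. We recall the setting of \cite{LoZ23, Zho23b}. For $\vx\in\bR^k$ and divisors $D_1,\dots,D_k$, write
$$|\vx|:=\sum_{j=1}^kx_j,\qquad D(\vx):=\sum_{j=1}^kx_jD_j,\qquad \Delta^k:=\{\vx\in\bQ_{\geq0}^k\mid |\vx|<1\}.$$

\begin{definition}
Let $d,k,I$ be positive integers and let $v>0$. The set $\mE(d,k,v,I)$ consists of the log pairs $(X,\sum_{j=1}^kD_j)$ such that
\begin{enumerate}
\item $X$ is a $d$-dimensional Fano variety of volume $(-K_X)^d=v$;
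\item the $D_j$ are effective $\bQ$-divisors with $I(K_X+D_j)\sim0$;
\item $(X,D(\vc))$ is K-semistable for at least one $\vc\in\Delta^k$.
\end{enumerate}
The \emph{K-semistable domain} $\Kss(X,\sum_{j=1}^kD_j)$ is the closure in $\bR^k$ of the set of all $\vc$ as in (3).
\end{definition}

The purpose of this paper is to give a simpler proof of the following theorem of Zhou.

\begin{theorem}[{\cite[Theorem 1.4]{Zho23b}}]\label{thm: zhou}
The K-semistable domain of every log pair in $\mE(d,k,v,I)$ is a polytope in $\overline{\Delta^k}$ with rational vertices. As the log pair runs through $\mE(d,k,v,I)$, these polytopes form a finite set.
\end{theorem}

We prove it in a more uniform version.

\begin{theorem}\label{thm: main}
Given positive integers $d,I$ and a number $v>0$, there is a positive integer $N$ with the following property. For every $k$, every $v'\geq v$ and every $(X,\sum_{j=1}^kD_j)\in\mE(d,k,v',I)$, the set $\Kss(X,\sum_{j=1}^kD_j)$ is defined in $\overline{\Delta^k}$ by inequalities of the form
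$$a_0+a_1x_1+\dots+a_kx_k\geq0,\qquad a_0,\dots,a_k\in\bZ\cap[-N,N].$$
\end{theorem}

For fixed $k$ there are finitely many such inequalities, so Theorem \ref{thm: zhou} follows immediately. We also recover the chamber decomposition on which wall crossing for K-moduli is based.

\begin{corollary}[{\cite[Corollary 1.5]{Zho23b}}]\label{cor: chambers}
Given $d,k,v,I$, the simplex $\overline{\Delta^k}$ is a union of finitely many rational polytopes with disjoint interiors such that the following holds. For each log pair in $\mE(d,k,v,I)$ and each face $F$ of one of these polytopes, $(X,D(\vx))$ is K-semistable either for all rational points $\vx$ in the relative interior of $F$, or for none.
\end{corollary}

The proof in \cite{Zho23b} starts from the boundedness of $\mE(d,k,v,I)$ and treats the assertions of Theorem \ref{thm: zhou} one at a time. Rationality of boundary points, the local shape at extreme points, and discreteness of extreme points come from limiting arguments, which use constructibility of the delta invariant for real coefficients. Finiteness needs a separate argument with bounded complements and a stratification of their parameter space. We know of no other proof in the literature. The extensions to non-proportional boundaries \cite{LZ24} and to linear systems \cite{AH26} build on the same strategy.

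Our idea is to produce the finite list of inequalities first, and then to check that it suffices. There are three steps.
\begin{enumerate}
\item The varieties $X$ remain bounded when K-semistability of $(X,D(\vc))$ is weakened to $\delta(X,D(\vc))\geq\frac12$, however close $|\vc|$ is to $1$.
\item In a fixed projective embedding, the Futaki invariant of a diagonal one-parameter subgroup is affine in $\vx$ and piecewise linear in the subgroup. The cones of linearity can be chosen to depend only on the Hilbert polynomial, and their generators give the list.
\item If $\frac12\leq\delta(X,D(\vx))<1$, then the optimal degeneration is bounded by (1), so by (2) the point $\vx$ violates an inequality from the list that holds on the domain. Thus $\delta$ omits the interval $[\frac12,1)$ on the polytope defined by these inequalities. Since $\delta\geq1$ at one point of this polytope, a continuity estimate gives $\delta\geq1$ throughout.
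\end{enumerate}
Besides the basic theory of the Futaki invariant, we use three deep results, all of which are also used in \cite{Zho23b}: the existence of optimal degenerations, the ACC for log canonical thresholds, and Jiang's boundedness theorem. Granting these, we need no constructibility or openness theorem, no complements, no real coefficients and no analysis of extreme points.

Several ideas come from earlier work. Step (1) adapts the argument of Zhou \cite{Zho23a} and Loginov--Zhou \cite[Theorem 4.1]{LoZ23}, which combines a general boundary, an optimal degeneration and the ACC. What we add is an inequality that also applies to unstable pairs. The piecewise linearity in step (2) is that of Gr\"obner fans and state polytopes \cite{MR88, BM88}; for the Futaki invariant see \cite{PT06, Oda15}. Optimal degenerations in bounded families were studied through torus actions in \cite{BHLLX21}. Boundedness is also central to the proof in \cite{LZ24} that K-semistable domains are semi-algebraic, under a volume hypothesis which in our setting keeps $|\vx|$ away from $1$. The continuity estimate in step (3) is a variant of one in \cite[Lemma 5.1]{Zho23b}.

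Section \ref{sec: prelim} fixes notation and states the results that we quote. The three steps occupy Sections \ref{sec: bdd}, \ref{sec: finite} and \ref{sec: shape}. Section \ref{sec: wall} deduces Corollary \ref{cor: chambers}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for singularities of pairs is that of \cite{KM98}. In this section $X$ is a Fano variety of dimension $d$, and $B\sim_\bQ-aK_X$ is an effective $\bQ$-divisor with $0\leq a\leq1$.

\subsection{Invariants and K-stability}
For a prime divisor $E$ on a resolution $f\colon Y\to X$, let $A_X(E)$ be its log discrepancy, and put
\begin{align*}
S_X(E)&:=\frac{1}{(-K_X)^d}\int_0^\infty\vol(-f^*K_X-tE)\,{\rm d}t>0,\\
\beta_{X,B}(E)&:=A_X(E)-\ord_E(B)-(1-a)S_X(E).
\end{align*}
By \cite{BJ20}, every effective $D\sim_\bQ-K_X$ satisfies
\begin{equation}\label{eq: ST}
0\leq\ord_E(D)\leq(d+1)S_X(E).
\end{equation}
The pair $(X,B)$ is \emph{K-semistable} if $\beta_{X,B}(E)\geq0$ for all $E$. When $a=1$, this says that the pair is log canonical. When $a<1$, it says that the pair is klt, hence log Fano, and that
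$$\delta(X,B):=\inf_E\frac{A_X(E)-\ord_E(B)}{(1-a)S_X(E)}$$
is at least $1$. For a log Fano pair $(X,B)$, the definition gives
\begin{equation}\label{eq: drop}
\delta(X)\geq(1-a)\,\delta(X,B).
\end{equation}

\subsection{Test configurations}
Let $r$ be a positive integer such that $L:=-rK_X$ is Cartier. A \emph{test configuration} $(\mX,\mL)$ of $(X,L)$ is a flat projective $\bC^*$-equivariant family over $\bA^1$ with a relatively ample linearized line bundle, identified equivariantly with $(X,L)\times\bC^*$ away from $t=0$. We do not require $\mX$ to be normal. A bar denotes the compactification over $\bP^1$ that is trivial at infinity.

For a closed subscheme $Z\subset X$, let $\mZ\subset\mX$ be the scheme-theoretic closure of $Z\times\bC^*$. It is flat over $\bA^1$. The \emph{weight polynomial}
$$w_Z(m):=\chi(\overline{\mZ},m\overline{\mL})-\chi(Z,mL)$$
has degree at most $\dim Z+1$. Suppose that $m\mL$ has no higher cohomology on the fibers of $\mZ$. Then the direct image of $m\overline{\mL}|_{\overline{\mZ}}$ is a vector bundle on $\bP^1$ of degree $w_Z(m)$. So if the $\bC[t]$-module $H^0(\mZ,m\mL)$ has a basis $\{t^{-p_i}s_i\}$ with $s_i\in H^0(Z,mL)$, then
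\begin{equation}\label{eq: weight}
w_Z(m)=\sum_ip_i.
\end{equation}
This is the total weight of $H^0(\mZ_0,m\mL)$, with the sign convention of \cite{BHJ17}.

Write $w_X(m)=b_0m^{d+1}+b_1m^d+\cdots$. Let $\mB$ be the componentwise closure of $B\times\bC^*$, and put $e(B):=(\overline{\mL}^d\cdot\overline{\mB})/d!$. The same formula defines $e(Z)$ for an effective Cartier divisor $Z$, and $e(Z)$ is the coefficient of $m^d$ in $w_Z$. The \emph{Futaki invariant} is
\begin{equation}\label{eq: fut}
\Fut(\mX;B):=\frac{d!}{L^d}\left(\frac{d(1-a)}{r}\,b_0-2b_1+e(B)\right).
\end{equation}
This is the usual log Donaldson--Futaki invariant \cite{OS15}, \cite[Section 3]{BHJ17}, written out for $L=-rK_X$. It is affine in $B$ and does not change if $\mL$ is replaced by a multiple.

\begin{lemma}\label{lem: nonneg}
If $(X,B)$ is K-semistable, then $\Fut(\mX;B)\geq0$ for every test configuration.
\end{lemma}

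\begin{proof}
For normal $\mX$, this is the Fujita--Li criterion \cite{Fuj19, Li17} when $a<1$, and \cite[Corollary 9.4]{BHJ17} when $a=1$. In general, passing to the normalization $\nu\colon\mX^\nu\to\mX$ adds to $w_X$ the Hilbert polynomial of $\nu_*\mO_{\mX^\nu}/\mO_\mX$, a sheaf supported on $\mX_0$. Hence $b_0$ is unchanged and $b_1$ does not decrease. The projection formula shows that $e(B)$ is unchanged. Therefore $\Fut(\mX;B)\geq\Fut(\mX^\nu;B)\geq0$.
\end{proof}

\subsection{Optimal degenerations}
A test configuration of $X$ is \emph{special} if $(\mX,\mX_0)$ is plt and $\mL=-rK_\mX$. Its central fiber is then a Fano variety with the same volume as $X$. For an effective $\bQ$-divisor $D$ with closure $\mD$, put $\mD_0:=\mD|_{\mX_0}$. We have
\begin{equation}\label{eq: index}
I(K_X+D)\sim0\quad\Longrightarrow\quad I(K_{\mX_0}+\mD_0)\sim0.
\end{equation}
Indeed, $I(K_\mX+\mD)$ is linearly trivial off the principal prime divisor $\mX_0$, hence linearly trivial, and we may restrict it to the smooth locus of $\mX_0$.

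A special test configuration is \emph{induced by $E$} if $\ord_{\mX_0}$ restricts to $\ord_E$ on $\bC(X)$. In this case
\begin{equation}\label{eq: fut=beta}
\Fut(\mX;B)=\beta_{X,B}(E).
\end{equation}
This is Fujita's formula \cite{Fuj19} when $(X,B)$ is log Fano; see also \cite[Section 2.3]{BLZ22}. It thus holds for small multiples of any $B$, and so for $B$ itself, as both sides are affine.

\begin{theorem}[{\cite[Theorem 1.2]{LXZ22}, \cite[Theorem 1.1]{BLZ22}}]\label{thm: optimal}
Suppose that $(X,B)$ is log Fano and $\delta(X,B)<1$. Then the infimum defining $\delta(X,B)$ is attained by a prime divisor $E$ that induces a special test configuration $\mX$. Moreover, $(\mX_0,\mB_0)$ is log Fano and $\delta(\mX_0,\mB_0)=\delta(X,B)$.
\end{theorem}

The references give a special test configuration of the pair $(X,B)$. It is special for $X$ because $K_\mX+\mB\sim_\bQ(1-a)K_\mX$.

\subsection{ACC and bounded families}
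We need the following case of the ACC for log canonical thresholds.

\begin{theorem}[{\cite[Theorem 1.1]{HMX14}}]\label{thm: acc}
Given $d$ and $I$, there is a rational number $0<\eta<1$ with the following property. Let $X$ be a klt variety of dimension $d$, and $D$ an effective $\bQ$-Cartier $\bQ$-divisor with $ID$ integral. If $(X,(1-\eta)D)$ is log canonical, then so is $(X,D)$.
\end{theorem}

\begin{theorem}[\cite{Jia20}]\label{thm: jiang}
Given $d$ and $v,\epsilon>0$, the Fano varieties $X$ of dimension $d$ with $(-K_X)^d\geq v$ and $\delta(X)\geq\epsilon$ are bounded. In particular, for a fixed sufficiently divisible $r$, all the divisors $-rK_X$ are Cartier and very ample, and they have finitely many Hilbert polynomials.
\end{theorem}

For the second sentence, recall that the Cartier index of $K_X$ is bounded on a bounded set of klt varieties \cite[Lemma 2.24]{Bir19}.

\section{Boundedness}\label{sec: bdd}

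The estimate \eqref{eq: drop} degenerates as $a$ tends to $1$. In this section we replace it by a uniform one.

\begin{proposition}\label{prop: gap}
Given $d$ and $I$, there is $\eta>0$ with the following property. Let $X$ be a Fano variety of dimension $d$, and let $D_1,\dots,D_k$ be effective $\bQ$-divisors with $I(K_X+D_j)\sim0$. If $\vc\in\Delta^k$ and $(X,D(\vc))$ is klt, then
$$\delta(X)\geq\eta\cdot\min\{1,\delta(X,D(\vc))\}.$$
\end{proposition}

\begin{proof}
After doubling $I$ we may assume $I\geq2$. Take $\eta$ from Theorem \ref{thm: acc}. If $|\vc|\leq1-\eta$, the claim follows from \eqref{eq: drop}, so assume $|\vc|>1-\eta$.

\medskip
\textit{Step 1}. We construct a log canonical boundary $D$. The linear system $|-IK_X|$ of Weil divisors contains each $ID_j$. Choose a resolution $f\colon Y\to X$ such that
$$f^*H=F+M_H\qquad\text{for all }H\in|-IK_X|,$$
where $F$ is a fixed effective $\bQ$-divisor, $M_H$ runs through a base point free linear system, and $F$ together with the exceptional locus has simple normal crossing support. Write $K_Y+\Gamma=f^*K_X$. Since $(X,D(\vc))$ is klt and $f^*D(\vc)\geq\frac{1-\eta}{I}F$, all coefficients of $\Gamma+\frac{1-\eta}{I}F$ are less than $1$. Let $H$ be general and put $D:=\frac1IH$. By Bertini's theorem $(X,(1-\eta)D)$ is klt. Hence $(X,D)$ is log canonical by the choice of $\eta$.

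The divisor $\Gamma+\frac1IF+M_H$ therefore has simple normal crossing support and coefficients at most $1$. Its log discrepancies are non-negative, that is,
$$A_X(E)-\ord_E(D)\geq\left(1-\tfrac1I\right)\ord_E(M_H)$$
for every $E$. If the left side vanishes, then $\ord_E(M_H)=0$, and so $\ord_E(D)=\frac1I\ord_E(F)\leq\ord_E(D_j)$. Thus
\begin{equation}\label{eq: generic}
\ord_E(D)=A_X(E)\quad\Longrightarrow\quad\ord_E(D_j)\geq A_X(E)\ \text{ for all }j.
\end{equation}

\medskip
\textit{Step 2}. By \eqref{eq: drop}, it suffices to show
$$\delta(X,(1-\eta)D)\geq\min\{1,\delta(X,D(\vc))\}.$$
Suppose that the left side is less than $1$. Apply Theorem \ref{thm: optimal} to $(X,(1-\eta)D)$ to obtain $E$ and $\mX$. The pair $(\mX_0,(1-\eta)\mD_0)$ is klt. By \eqref{eq: index} and the choice of $\eta$, the Calabi--Yau pair $(\mX_0,\mD_0)$ is log canonical.

The $\bC^*$-action on $(\mX_0,\mD_0)$ and its inverse define two product test configurations of this pair. Since \eqref{eq: fut} is computed from weights on the central fiber, their Futaki invariants are $\Fut(\mX;D)$ and $-\Fut(\mX;D)$. Both are non-negative by Lemma \ref{lem: nonneg}, so $\Fut(\mX;D)=0$. By \eqref{eq: fut=beta}, this means $\ord_E(D)=A_X(E)$ (compare \cite[Lemma 2.8]{Zho23a}). Now \eqref{eq: generic} gives
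\[
\delta(X,(1-\eta)D)=\frac{A_X(E)}{S_X(E)}\geq\frac{A_X(E)-\ord_E(D(\vc))}{(1-|\vc|)S_X(E)}\geq\delta(X,D(\vc)).\qedhere
\]
\end{proof}

\section{Finiteness of Futaki invariants}\label{sec: finite}

Fix a positive integer $r$ and a polynomial $h$ of degree $d$. In this section $X$ is a Fano variety such that $L=-rK_X$ is a very ample Cartier divisor with Hilbert polynomial $h$, and $D_1,\dots,D_k$ are $\bQ$-divisors with $rD_j\in|L|$.

Let $z_0,\dots,z_n$ be a basis of $H^0(X,L)$. By Kawamata--Viehweg vanishing, $n+1=h(1)$. For $\lambda\in\bZ^{n+1}$, let $\mX_\lambda$ be the closure of the image of
$$X\times\bC^*\to\bP^n\times\bA^1,\qquad(p,t)\mapsto\big([t^{-\lambda_0}z_0(p):\dots:t^{-\lambda_n}z_n(p)],\,t\big).$$
With $\mL=\mO(1)$, this is a test configuration of $(X,L)$. It defines an affine function
$$\ell_\lambda(\vx):=\Fut(\mX_\lambda;D(\vx)).$$

\begin{proposition}\label{prop: finite}
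There are finite sets $\Lambda\subset\bZ^{n+1}$ and $\Sigma\subset\bQ$, depending only on $r$ and $h$, such that for all $X$, $D_1,\dots,D_k$ and $z_0,\dots,z_n$ as above:
\begin{enumerate}
\item each $\ell_\lambda$ is a non-negative linear combination of the $\ell_\mu$ with $\mu\in\Lambda$;
\item for $\mu\in\Lambda$, all $k+1$ coefficients of $\ell_\mu$ belong to $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be $X$ or one of the hyperplane sections $rD_j$, and let $w_Z(m;\lambda)$ be its weight polynomial for $\mX_\lambda$. The Hilbert polynomial of $Z$ is $h(m)$ or $h(m)-h(m-1)$. By Mumford's regularity bound \cite[Lecture 14]{Mum66}, there is $m_0>0$, depending only on $h$, such that the following holds for $m\geq m_0$. On every closed subscheme of $\bP^n$ with one of these two Hilbert polynomials, $\mO(m)$ has no higher cohomology, and its sections are spanned by the monomials of degree $m$. This applies to all fibers of $\mZ\subset\mX_\lambda$. By base change and Nakayama's lemma, the $\bC[t]$-module $H^0(\mZ,m\mL)$ is generated by the elements $t^{-\langle\lambda,u\rangle}z^u$, where $z^u$ runs through the monomials of degree $m$.

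List these monomials so that $\langle\lambda,u\rangle$ is non-increasing. Keep those whose restriction to $Z$ is not in the span of the earlier ones, and let $U$ be the set of their exponents. The kept monomials form a basis of $H^0(Z,mL)$, and on $Z$ every other monomial is a combination of kept monomials of at least the same weight. Hence the $t^{-\langle\lambda,u\rangle}z^u$ with $u\in U$ form a $\bC[t]$-basis, and \eqref{eq: weight} gives
\begin{equation}\label{eq: greedy}
w_Z(m;\lambda)=\sum_{u\in U}\langle\lambda,u\rangle.
\end{equation}
The set $U$ depends on $\lambda$ only through the chosen ordering.

Now choose an ordering of the monomials in each of the $d+2$ degrees $m_0,\dots,m_0+d+1$. The $\lambda\in\bR^{n+1}$ whose weights are non-increasing in each of these orderings form a rational polyhedral cone. The finitely many cones so obtained cover $\bR^{n+1}$ and depend only on $h$. Let $\Lambda$ be a finite set containing integral generators of each of them.

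The polynomial $w_Z(\,\cdot\,;\lambda)$ has degree at most $d+1$. By interpolation, its coefficients are fixed rational linear combinations of its values at $m_0,\dots,m_0+d+1$. So by \eqref{eq: greedy} they are linear in $\lambda$ on each cone. By \eqref{eq: fut},
\begin{equation}\label{eq: ell}
\frac{rL^d}{d!}\,\ell_\lambda(\vx)=(db_0-2rb_1)+\sum_{j=1}^k\big(e(rD_j)-db_0\big)x_j,
\end{equation}
where $b_0$, $b_1$ and $e(rD_j)$ are among these coefficients. Thus $\lambda\mapsto\ell_\lambda$ is linear on each cone, which proves (1).

For $\mu\in\Lambda$ and $m_0\leq m\leq m_0+d+1$, the number $w_Z(m;\mu)$ is the total $\mu$-weight of a set of monomials of degree $m$. It therefore lies in a finite set depending only on $h$. The same is then true of $b_0$, $b_1$ and $e(rD_j)$. As $L^d$ is determined by $h$, (2) follows from \eqref{eq: ell}.
\end{proof}

The next standard lemma says when a special test configuration is one of the $\mX_\lambda$.

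\begin{lemma}\label{lem: embed}
Let $\mX$ be a special test configuration of $X$, polarized by some multiple of $-K_\mX$. If $-rK_{\mX_0}$ is Cartier and very ample, then $(\mX,-rK_\mX)\cong(\mX_\lambda,\mO(1))$ for some basis $z_0,\dots,z_n$ and some $\lambda$.
\end{lemma}

\begin{proof}
As $\mX$ is klt, the sheaf $\mO_\mX(-rK_\mX)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Its restriction to $\mX_0$ is therefore reflexive, and so equals the line bundle $\mO_{\mX_0}(-rK_{\mX_0})$. By Nakayama's lemma, $-rK_\mX$ is Cartier. On every fiber it is very ample and has no higher cohomology. Hence $H^0(\mX,-rK_\mX)$ is a graded free $\bC[t]$-module whose formation commutes with base change. A homogeneous basis has the form $t^{-\lambda_i}z_i$, where $z_0,\dots,z_n$ is a basis of $H^0(X,L)$. It embeds $\mX$ in $\bP^n\times\bA^1$ with image $\mX_\lambda$.
\end{proof}

\section{The shape of the K-semistable domain}\label{sec: shape}

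\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $\eta$ from Proposition \ref{prop: gap}, and let $\mG$ be the set of $d$-dimensional Fano varieties with volume at least $v$ and $\delta\geq\eta/2$. Apply Theorem \ref{thm: jiang} to $\mG$, with $r$ divisible by $I$. Each of the finitely many Hilbert polynomials gives a finite set $\Sigma$ in Proposition \ref{prop: finite}. Choose positive integers $q$ and $N$ such that $q\Sigma\subset\bZ\cap[-N,N]$ for all these sets. These choices depend only on $d,v,I$.

Let $\mA$ be the finite set of affine functions on $\bR^k$ with coefficients in $\bZ\cap[-N,N]$. Given $(X,\sum_{j=1}^kD_j)\in\mE(d,k,v',I)$ with $v'\geq v$, put
\begin{align*}
\mK&:=\{\vx\in\Delta^k\mid(X,D(\vx))\text{ is K-semistable}\},\\
P&:=\{\vx\in\overline{\Delta^k}\mid\ell(\vx)\geq0\text{ for every }\ell\in\mA\text{ that is non-negative on }\mK\}.
\end{align*}
Then $P$ is a rational polytope containing $\mK$, and we must show that $P=\overline{\mK}$. Fix $\vc\in\mK$. Proposition \ref{prop: gap} gives $X\in\mG$. Also $rD_j\in|-rK_X|$, so Section \ref{sec: finite} applies.

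\medskip
\textit{Step 1}. We claim that if $\vy\in P\cap\Delta^k$ and $(X,D(\vy))$ is log Fano with $\delta(X,D(\vy))\geq\frac12$, then $\vy\in\mK$.

Suppose not. By Theorem \ref{thm: optimal} and \eqref{eq: fut=beta}, there is a special test configuration $\mX$ with $\Fut(\mX;D(\vy))<0$ such that $(\mX_0,\sum_jy_j\mD_{j,0})$ is log Fano with $\delta\geq\frac12$. By \eqref{eq: index}, Proposition \ref{prop: gap} applies to this pair, so $\mX_0\in\mG$. Lemma \ref{lem: embed} then identifies $\mX$ with some $\mX_\lambda$, and $\ell_\lambda(\vy)<0$. By Proposition \ref{prop: finite}, there is $\mu\in\Lambda$ with $\ell_\mu(\vy)<0$ and $q\ell_\mu\in\mA$. But $\ell_\mu$ is non-negative on $\mK$ by Lemma \ref{lem: nonneg}. This contradicts $\vy\in P$.

\medskip
\textit{Step 2}. We show that every $\vx\in P\cap\Delta^k$ lies in $\mK$. Put $\epsilon:=\min\{1-|\vc|,1-|\vx|\}$, choose an integer $M\geq4d/\epsilon$, and consider the points
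$$\vy_i:=\vc+\tfrac iM(\vx-\vc)\in P\cap\Delta^k,\qquad0\leq i\leq M.$$
They satisfy $1-|\vy_i|\geq\epsilon$, and $\vy_0\in\mK$. Suppose that $\vy_{i-1}\in\mK$. For every $E$ we have $|S_X(E)-\ord_E(D_j)|\leq dS_X(E)$ by \eqref{eq: ST}. Since $\sum_j|x_j-c_j|\leq2$, we obtain
\begin{align*}
\beta_{X,D(\vy_i)}(E)&=\beta_{X,D(\vy_{i-1})}(E)+\frac1M\sum_{j=1}^k(x_j-c_j)\big(S_X(E)-\ord_E(D_j)\big)\\
&\geq-\frac{2d}{M}S_X(E)\geq-\frac12(1-|\vy_i|)S_X(E).
\end{align*}
Equivalently, $A_X(E)-\ord_E(D(\vy_i))\geq\frac12(1-|\vy_i|)S_X(E)$. So $(X,D(\vy_i))$ is log Fano with $\delta\geq\frac12$, and $\vy_i\in\mK$ by Step 1. By induction, $\vx=\vy_M\in\mK$.

\medskip
Finally, the rational points of $P$ are dense in $P$. Each of them is a limit of points of $P\cap\Delta^k$ on the segment joining it to $\vc$. Hence $P=\overline{P\cap\Delta^k}=\overline{\mK}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: zhou}]
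By Theorem \ref{thm: main}, each domain is defined in $\overline{\Delta^k}$ by a subset of the finite set $\mA$ of integral affine functions. It is therefore a rational polytope, and at most $2^{\#\mA}$ polytopes occur.
\end{proof}

\section{Chambers and wall crossing}\label{sec: wall}

\begin{proof}[Proof of Corollary \ref{cor: chambers}]
We keep the notation of Section \ref{sec: shape}. The zero sets of the non-constant functions in $\mA$ divide $\overline{\Delta^k}$ into finitely many rational polytopes. On the relative interior of any of their faces, each function in $\mA$ has constant sign. So this relative interior is either contained in $P$ or disjoint from $P$.

It remains to see that a rational point $\vx\in\overline{\Delta^k}$, possibly with $|\vx|=1$, lies in $P=\overline{\mK}$ if and only if $(X,D(\vx))$ is K-semistable. The functions $\vx\mapsto\beta_{X,D(\vx)}(E)$ are affine and non-negative on $\mK$, hence non-negative on $P$. Conversely, if they are all non-negative at $\vx$, then the rational points of the half-open segment $[\vc,\vx)$ lie in $\mK$, and so $\vx\in P$.
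\end{proof}

\begin{remark}
The wall crossing diagrams for K-moduli stacks and spaces follow from Corollary \ref{cor: chambers} and the general theory of K-moduli, as explained in \cite[Section 7]{Zho23b}. Theorem \ref{thm: main} adds that the walls can be defined by integral equations whose coefficients are bounded independently of $k$.
\end{remark}

\end{document}
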